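\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{Con}{Convention}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Classification of equal ribbon Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, for ribbons of every size, when two ribbon Schur $Q$-functions are equal.
The list of equalities conjectured by Barekat and van Willigenburg has to be extended by one further composition of ribbons, and the extended list is complete.
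\end{abstract}
\maketitle

\section{Introduction}
Different skew diagrams can have the same skew Schur function.
For ribbons, all such coincidences were found by Billera, Thomas and van Willigenburg \cite{BTW}, and their work underlies the study of general diagrams in \cite{RSW} and \cite{MW}.
Less is known for Schur $Q$-functions.
Salmasian \cite{Salmasian} decided when a skew Schur $Q$-function equals a non-skew one.
Barekat and van Willigenburg \cite{BW} introduced an operation $\bullet$ on ribbons, derived equalities from it, and conjectured that these and the equalities of \cite{BTW} account for all equal ribbon Schur $Q$-functions \cite[Conjecture 5.11]{BW}.
Gillespie and Salois \cite{GS} later obtained partial results for near-ribbons.

In this article we solve the problem for ribbons.
We define another operation $\star$, which gives equalities outside the conjectured list, and we prove that nothing else is missing.
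The conjecture was reported in \cite{BW} to hold up to $13$ boxes, but Example \ref{twelve}, which can be checked by hand, has $12$.

Our method has a parallel in Schure's classification of the $Q$-multiplicity-free skew Schur $Q$-functions \cite{Schure}.
There a tableau is cut into border strips, and a disconnected strip contributes an even factor to a multiplicity.
Schure peels off strips one at a time and normalizes by transposition and rotation until only small diagrams remain.
We work with two ribbons at once.
Modulo $2$ only connected strips count, and peeling one off turns a pair of ribbons with matching coefficients into a smaller such pair.
Repeating this forces a periodic structure.
We also use two theorems of Gallai and the periodicity theorem of Fine and Wilf.
The comparison of each position of a ribbon with its mirror position goes back to \cite{BTW}.

Section~2 fixes notation and establishes the equalities.
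Section~3 contains the peeling argument.
Section~4 treats symmetric ribbons, which cannot be distinguished modulo $2$.
In Section~5 we settle the remaining periodic cases by algebraic independence and arrive at the classification, Theorem \ref{main}.

\section{Preliminaries}

\subsection{Ribbons and words}
A \textbf{ribbon} is a connected skew diagram without a $2\times2$ square.
We record a ribbon with $n$ boxes as a \textbf{word} $u=u(1)\cdots u(n-1)$ over $\FF_2$, where $u(x)=1$ if $x$ is a partial sum of the row lengths.
Its \textbf{size} is $|u|=n$, and $\square$ is the word of size $1$.
Let $u[p,q]=u(p+1)\cdots u(q-1)$.

The \textbf{rotation}, \textbf{complement} and \textbf{transpose} of $u$ are given by $u^\circ(x)=u(n-x)$, $\bar u=u+1$ and $u^t=u^\circ+1$.
The \textbf{type} of $u$ is $\tau_u=u+u^\circ$, and we put
$$\cK u=\{u,\bar u,u^\circ,u^t\}=u+\{0,1,\tau_u,\tau_u+1\}.$$
We call $u$ \textbf{symmetric} if $\tau_u=0$, and \textbf{antisymmetric} if $\tau_u(x)=1$ for all $x\ne n/2$.

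\begin{Con}
``Off $k$'' means ``at all positions not divisible by $k$''.
A function is $p$-periodic off $k$ if its value at such a position depends only on the position modulo $p$.
\end{Con}

For $k\mid n$, the words $B_i=u[ik,(i+1)k]$ are the \textbf{blocks} of $u$.
Put $\Delta_k(x)=u(x)+u(x+k)$ for $0<x<n-k$.
We call $u$ \textbf{$k$-alternating} if $B_{i+2}=B_i$ for all $i$, that is, if $\Delta_k$ is $k$-periodic off $k$.
We call $u$ \textbf{$k$-dihedral} if $B_{i+1}=B_i^t$ for all $i$.

\begin{Def}
Let $|\gamma|=N$ and $|\delta|=k$.
We define three words of size $Nk$ by their blocks and their letters at the positions $pk$:
$$\begin{array}{c|c|c}
 &\text{blocks}&\text{letter at }pk\\ \hline
\gamma\circ\delta&\delta,\delta,\delta,\delta,\ldots&\gamma(p)\\
\gamma\bullet\delta&\delta,\delta^t,\delta,\delta^t,\ldots&\gamma(p)\\
\gamma\star\delta&\delta,\bar\delta,\delta,\bar\delta,\ldots&\gamma(p)+p+1
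\end{array}$$
The \textbf{twist} of $\gamma$ is $\gamma\star\square$.
\end{Def}

The first operation is from \cite{BTW}.
The second is from \cite{BW}, where it is shown to be associative.
Twisting complements the letters at even positions.
It is an involution, it preserves being $k$-alternating or $k$-dihedral, and it adds $|\gamma|+0$ modulo $2$ to the type.

\subsection{Ribbon Schur $Q$-functions}
Let $s_u$ and $r_u$ be the skew Schur function and the Schur $Q$-function of the ribbon $u$.
We use the following facts from \cite[III.8]{Macdonald} and \cite[Section 3]{BW}.
The ring $\Gamma=\ZZ[q_1,q_2,\ldots]$ has the basis $q_\lambda$, where $\lambda$ runs over the partitions with distinct parts.
We have $q_i^2\in2\Gamma$ and $\sum q_iz^i=\exp(2\sum_{i\text{ odd}}p_iz^i/i)$.
The homomorphism $\theta\colon h_i\mapsto q_i$ sends $s_u$ to $r_u$, and $r_u$ is constant on $\cK u$.
Moreover,
\begin{equation}\label{product}
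s_us_v=s_{u0v}+s_{u1v},\qquad r_ur_v=r_{u0v}+r_{u1v},
\end{equation}
and, reading the letters as the integers $0$ and $1$,
\begin{equation}\label{JT}
R_u:=(-1)^{\sum u(x)}r_u=\sum_{0=x_0<\cdots<x_\ell=n}(-1)^{\ell-1}\prod_{i=1}^{\ell-1}u(x_i)\prod_{i=1}^{\ell}q_{x_i-x_{i-1}}.
\end{equation}

For odd $a$, the derivation $\partial_a=\frac a2\frac{\partial}{\partial p_a}$ sends $q_i$ to $q_{i-a}$.
For $a=2^ia_0$ with $a_0$ odd, put $\partial_a=\partial_{a_0}^{2^i}$.
For a tuple $\lambda$ of positive integers with sum $n$, let $[\lambda]_u=\partial_{\lambda_1}\partial_{\lambda_2}\cdots R_u\in\ZZ$.
An \textbf{arrangement} of $\lambda$ is a distribution of its entries into a sequence of nonempty groups.
Its \textbf{cuts} are the totals of the proper nonempty initial sequences of groups, and its \textbf{weight} is the product of the letters of $u$ at the cuts.

\begin{Lem}\label{mod4}
Let $A$ be the sum of the weights of the arrangements of $\lambda$, where an arrangement with $\ell$ groups has the sign $(-1)^{\ell-1}$.
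For an even entry $a$, let $A_a$ be the sum of the weights of the arrangements in which $a$ is replaced by two indistinguishable halves lying in different groups.
Then $[\lambda]_u\equiv A+2\sum_aA_a\pmod 4$.
If all entries are odd, then $[\lambda]_u=A$.
\end{Lem}
\begin{proof}
Apply the Leibniz rule to \eqref{JT}.
A multinomial coefficient $\binom{2^i}{i_1,i_2,\ldots}$ is divisible by $4$ unless some $i_h=2^i$, when it is $1$, or two of the $i_h$ equal $2^{i-1}$, when it is $2$ modulo $4$.
\end{proof}

In particular, modulo $2$ and with $\tau=\tau_u$,
\begin{equation}\label{small}
[a,b]_u\equiv1+\tau(a),\qquad [a,b,c]_u\equiv1+\sum_x\tau(x)+\sum_{x\ne y}u(x)\tau(y),
\end{equation}
where $x$ and $y$ run over the three entries.
Hence $r_u=r_v$ implies $\tau_u=\tau_v$.

We need a second expansion.
Define $t_i$ by $\sum_{i\ge1} t_iz^i=(H-1)/(H+1)$, where $H=\sum_{i\ge0} h_iz^i$.
The $t_i$ are algebraically independent, and $\theta(t_i)=0$ for even $i$.
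For odd $i$ we write $t_i$ also for $\theta(t_i)$; then $\QQ[t_1,t_3,\ldots,t_i]=\QQ[p_1,p_3,\ldots,p_i]$.
We allow a third letter $*$ and give the letters $0,1,*$ the values $1,-1,0$.
For a word $w$ of size $m$ in these letters put
$$F^\Lambda_w=\sum_{0=x_0<\cdots<x_\ell=m}\ \prod_{i=1}^{\ell-1}(\text{value of }w(x_i))\prod_{i=1}^\ell t_{x_i-x_{i-1}},\qquad F_w=\theta(F^\Lambda_w).$$
Both are invariant under rotation, and $F_{\bar w}=(-1)^{m-1}F_w$.

\begin{Lem}\label{F}
We have $s_u=2(-1)^{\sum u(x)}F^\Lambda_u$ and $r_u=2(-1)^{\sum u(x)}F_u$.
Hence $r_u=r_v$ if and only if $F_u=\pm F_v$, and likewise for $s$ and $F^\Lambda$.
\end{Lem}
\begin{proof}
Since $F^\Lambda_{uav}=F^\Lambda_{u*v}+(-1)^aF^\Lambda_uF^\Lambda_v$, the right-hand sides satisfy \eqref{product}.
They are correct for the words $0\cdots0$ by the definition of the $t_i$.
Now use induction on the number of letters $1$.
The last statement holds because $s_u$ and $r_u$ have nonnegative coefficients.
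\end{proof}

\begin{Lem}\label{middle}
\begin{enumerate}
\item[(a)] If $|w|=|w'|$ and $F_{w*w'}=0$, or equivalently $r_{w0w'}=r_{w1w'}$, then $w'=w^t$.
\item[(b)] If $N=|\gamma|$ is even and $F_\gamma=\pm t_1^N$, then $\gamma$ is antisymmetric.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Let $k=|w|$.
We have $2r_{w0w'}=r_wr_{w'}$.
For $a\ne k$, the Leibniz rule gives $\partial_a\partial_{2k-a}(r_wr_{w'})\equiv0\pmod4$.
So $w0w'$ is antisymmetric by \eqref{small}.

(b) Here $r_\gamma=2p_1^N$.
As $\partial_1^Nr_\gamma=N!/2^{N-1}$ is an integer, $N$ is a power of $2$.
For $a\neq N/2$, one of $a$ and $N-a$ is not a power of $2$, so $[a,N-a]_\gamma=0$.
\end{proof}

\subsection{Equalities from compositions}
Let $u$ be $k$-alternating of size $Nk$.
For $a\in\{0,1\}$, let $T^a_j=F_w$, where $w=B_a*B_{1-a}*B_a*\cdots$ has $j$ blocks.
Sorting the terms of $F_u$ by the multiples of $k$ among the $x_i$ gives
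\begin{equation}\label{blocks}
F_u=\sum_{0=p_0<\cdots<p_\ell=N}\ \prod_{i=1}^{\ell-1}(-1)^{u(p_ik)}\prod_{i=1}^\ell T^{p_{i-1}}_{p_i-p_{i-1}},
\end{equation}
with superscripts read modulo $2$.
The same formula holds for $F^\Lambda$.

A sequence $P_0,P_1,\ldots$ of polynomials is \textbf{coherent} if $\partial P_{h+1}/\partial t_{i+2k}=\partial P_h/\partial t_i$ for all $h\geq 0$ and all odd $i\geq1$.
The derivative $\partial F_w/\partial t_i$ depends only on the first and the last $|w|-i$ letters of $w$.
Hence each sequence $T^a_j,T^a_{j+2},\ldots$ is coherent.

\begin{Lem}\label{window}
\begin{enumerate}
\item[(a)] Let $b\in\{0,k\}$ and $L=\QQ(t_i: i\le b)$.
Suppose that the initial terms of some coherent sequences involve no $t_i$ with $i>b+2k$ and are algebraically independent over $L$.
Then all terms of these sequences are algebraically independent over $L$.
\item[(b)] Let $t^*$ be the point $t_1=1$, $t_3=t_5=\cdots=0$.
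Let $P,P'$ be nonzero homogeneous polynomials of positive degree with $P'(t^*)\ne0$.
If $P(t^*)=0$, then they are algebraically independent.
If they are dependent and of the same degree, then they are proportional.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The Jacobian matrix with respect to the $t_i$ with $i>b$ is block triangular, and all its diagonal blocks equal the Jacobian matrix of the initial terms.
(b) Two dependent homogeneous polynomials satisfy a relation $P^i=cP'^j$.
\end{proof}

Note that $F_w(t^*)=0$ if $w$ contains $*$, and $F_w(t^*)=\pm1$ otherwise.

\begin{Prop}\label{compose}
Let $|\gamma|=|\gamma'|$.
\begin{enumerate}
\item[(a)] If $s_\gamma=s_{\gamma'}$, then $r_{\gamma\star\delta}=r_{\gamma'\star\delta}$.
The converse holds if $\bar\delta\ne\delta^t$.
\item[(b)] If $\delta'\in\cK\delta$, then $r_{\gamma\bullet\delta}=r_{\gamma'\bullet\delta'}$ if and only if $r_\gamma=r_{\gamma'}$.
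\item[(c)] If $|\gamma|=2$, then $r_{\gamma\bullet\delta}=r_\delta^2/2$.
\item[(d)] Twisting both words preserves an equality $r_\gamma=r_{\gamma'}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $k=|\delta|$ and $T_j=T^0_j$.

(a) Here $T^1_j=(-1)^{jk-1}T_j$.
By \eqref{blocks}, $F_{\gamma\star\delta}$ arises from $F^\Lambda_\gamma$ by replacing each monomial $t_{\mu_1}\cdots t_{\mu_\ell}$ by $(-1)^{\ell-1+k\sum_{i<j}\mu_i\mu_j}T_{\mu_1}\cdots T_{\mu_\ell}$.
If $\bar\delta\neq\delta^t$, then $T_2\ne0$ by Lemma \ref{middle}, and all $T_j$ are algebraically independent by Lemma \ref{window}.
For $\delta=\square$ the replacement only changes the signs of the monomials of $F_\gamma$, which gives (d).

(b) Transposing shows that $T^a_j=0$ for even $j$ and $T^1_j=(-1)^{k-1}T_j$ for odd $j$.
So $F_{\gamma\bullet\delta}$ arises from $F_\gamma$ by replacing $t_{\mu_1}\cdots t_{\mu_\ell}$ by $(-1)^{(k-1)\lfloor\ell/2\rfloor}T_{\mu_1}\cdots T_{\mu_\ell}$.
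The polynomials $T_1,T_3,\ldots$ are algebraically independent by Lemma \ref{window}.
Passing from $\delta$ to $\delta'$ multiplies them by a common sign, and $\ell\equiv|\gamma|\pmod2$.

(c) The words $\delta0\delta^t$ and $\delta1\delta^t$ are transposes of each other, so \eqref{product} applies.
\end{proof}

\begin{Ex}\label{twelve}
For $\delta=001$ we get $u=01\star\delta=00101100001$ and $v=10\star\delta=00111101001$.
These ribbons have the row lengths $(3,2,1,5,1)$ and $(3,1,1,1,2,3,1)$.
Directly from \eqref{product},
$$r_u=r_{\delta0\bar\delta}\,r_\delta-r_{\delta0\bar\delta1\delta}=r_\delta\, r_{\bar\delta1\delta}-r_{\delta0\bar\delta1\delta}=r_v.$$
For $k=2,3,4,6$ the blocks of $u$ are not all equal, and $u$ is not $k$-dihedral.
So $u$ has no proper factorization under $\circ$ or $\bullet$.
Since $v\notin\cK u$, this equality is not predicted by \cite[Conjecture 5.11]{BW}.
\end{Ex}

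\subsection{Colourings and periods}
A \textbf{module} of a graph is a set of vertices that have the same neighbours outside the set.

\begin{Th}[Gallai \cite{Gallai}; see also \cite{GySi}]\label{gallai}
\begin{enumerate}
\item[(a)] If a graph with at least two vertices and its complement are both connected, then the maximal proper modules partition the vertex set.
The quotient graph has at least four vertices, and its proper modules have at most one vertex.
\item[(b)] Colour the edges of a complete graph on at least two vertices so that no triangle has three colours.
Then the vertices can be split into at least two parts such that only one colour occurs between any two parts, and at most two colours occur between parts altogether.
\end{enumerate}
\end{Th}

By the theorem of Fine and Wilf \cite{FW}, a sequence of length at least $p+q-\gcd(p,q)$ with periods $p$ and $q$ has period $\gcd(p,q)$.
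We use it in the following form.

\begin{Lem}\label{FW}
Let $p,q,m$ be multiples of $\ell$ with $p+q\le m$.
If $\Delta_\ell$ has the periods $p$ and $q$ off $\ell$ on the interval $0<x<m-\ell$, then it has the period $\gcd(p,q)$ there.
\end{Lem}

\section{Relations between the coefficients modulo $2$}

In this section $u$ and $v$ are words of size $n>1$ with $r_u=r_v$, and $u$ is not an antisymmetric word of even size.

Identify $\Gamma/2\Gamma$ with $E=\FF_2[q_1,q_2,\ldots]/(q_1^2,q_2^2,\ldots)$, and let $\rho(w)$ be the image of $r_w$.
Let $D_a=\partial/\partial q_a$ on $E$ and $D_\lambda=D_{\lambda_1}D_{\lambda_2}\cdots$.
If $\lambda$ has sum $|w|$, then by \eqref{JT} the number $D_\lambda\rho(w)$ is the sum of the weights of the orderings of $\lambda$, that is, of the arrangements with one entry in each group.

\begin{Rem}
These numbers count strips in the way used in \cite{Schure}.
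Each component of the strip formed by the letters $i'$ and $i$ of a shifted tableau has two fillings \cite{SS}.
So the coefficient of $x_1^{\lambda_1}\cdots x_\ell^{\lambda_\ell}$ in $r_w$, divided by $2^\ell$, is congruent modulo $2$ to the number of decompositions into connected strips.
That number is congruent to the sum of the $D_\mu\rho(w)$ over all ways $\mu$ of merging entries of $\lambda$.
Lemma \ref{peel} below plays the role of \cite[Lemma 3.1]{Schure}.
\end{Rem}

For a homogeneous $X\in E$, let $X^{[2]}$ be the sum of the products of the unordered pairs of distinct monomials of $X$.
Then $D_aX^{[2]}=XD_aX$ whenever $a\ne\deg X$.

\begin{Lem}\label{symmetric}
If $w$ is symmetric, or antisymmetric of odd size, then $\rho(w)$ depends only on $|w|$ and on which of the two cases holds.
If $w=sas^t$, then $\rho(w)+\rho(s)^{[2]}$ depends only on $|w|$.
\end{Lem}
\begin{proof}
For symmetric $w$, reversal pairs the terms of \eqref{JT}.
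The fixed terms other than $q_{|w|}$ contain a square.
If $y=y^t$, then \eqref{product} gives
$$\rho(s0y1s^t)+\rho(s1y0s^t)=\rho(s)\bigl(\rho(y1s^t)+\rho(y0s^t)\bigr)=\rho(s)^2\rho(y)=0,$$
which settles the second case.
The last case follows from $r_w=r_s^2/2$, because $q_\lambda^2\in4\Gamma$ if $\lambda$ has at least two parts, and $q_{|s|}$ has an odd coefficient in $r_s$.
\end{proof}

\begin{Def}
Let $k>1$ divide $n$.
A \textbf{$k$-piece} is a word that agrees off $k$ with an element of $\cK(u[p,q])$ or $\cK(v[p,q])$, where $k$ divides $p$ and $q$.
Let $\pi_k\colon E\to E$ be the homomorphism that fixes $q_i$ if $k\mid i$ and kills it otherwise.
A \textbf{$k$-test} is a linear map $\Phi\colon E\to\pi_k(E)$ such that
$$\Phi(XY)=\Phi(X)\pi_k(Y)+\pi_k(X)\Phi(Y),\qquad\Phi(X^{[2]})=\Phi(X)\pi_k(X)$$
whenever $X$ and $Y$ are the images under $\rho$ of $k$-pieces.
Write $\langle\Phi,w\rangle$ for the constant term of $\Phi(\rho(w))$.

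A \textbf{$k$-pair} of size $m$ consists of the prefix $w=u[0,m]$, where $k\mid m$, and a $k$-piece $w'$ of size $m$ such that $\langle\Phi,w\rangle=\langle\Phi,w'\rangle$ for all $k$-tests $\Phi$.
Its \textbf{type} is $\tau=\tau_w$.
With $e=w+w'$, its \textbf{forms} are $\tau$, $e$ and $\tau+e$, and its \textbf{colour} at $x$ is $\kappa(x)=(\tau(x),e(x))$.
These are considered only off $k$.
\end{Def}

Clearly $(u,v)$ is a $k$-pair for every $k$.
If $k'\mid k$, then a $k$-pair is a $k'$-pair, because $\pi_k\Phi$ is a $k$-test for each $k'$-test $\Phi$.
By \eqref{product}, the value $\langle\Phi,w\rangle$ of a $k$-test on a $k$-piece does not depend on the letters at multiples of $k$.

Call a tuple $\lambda$ with at least two entries \textbf{primitive} if $k$ divides its sum but not the sum of any proper nonempty subtuple.
Then $\pi_kD_\lambda$ is a $k$-test, since $\pi_k$ kills all terms of the Leibniz rule in which $\lambda$ is split.

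\begin{Lem}\label{rainbow}
Let $(w,w')$ be a $k$-pair of size $m$, and read positions modulo $m$.
\begin{enumerate}
\item[(a)] We have $\tau_w=\tau_{w'}$ and $\kappa(-x)=\kappa(x)$ off $k$.
\item[(b)] If $k$ divides none of $x$, $y$, $x+y$, then $\kappa(x),\kappa(y),\kappa(x+y)$ are not all distinct.
\item[(c)] Let $k'\mid k$. If a form $\chi$ has the constant value $c$ off $k'$, and $\chi(j)\ne c$, then $\kappa(x+j)=\kappa(x)$ off $k'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) follows from $D_xD_{m-x}\rho(w)=\tau_w(x)$.
For a primitive triple $\lambda$ with sum $m$, we get $0=D_\lambda(\rho(w)+\rho(w'))=\sum_{x\ne y}e(x)\tau(y)$.
This sum is the determinant that vanishes exactly when the three colours are collinear in $\FF_2^2$.
This proves (b), and (c) is a special case.
\end{proof}

\begin{Lem}\label{peel}
Let $(w,w')$ be a $k$-pair of size $m$, and let $k'>1$ divide $k$.
Suppose that a form $\chi$ has the constant value $c$ off $k'$, and that $\chi(j)\ne c$, where $k\nmid j$.
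Then there is a $k'$-pair of size $m-j$ with a form that agrees off $k'$, up to constants, with the other two forms of $(w,w')$.
\end{Lem}
\begin{proof}
Let $\Phi$ be a $k'$-test and put $\Phi^+=\pi_kD_j\Phi$.
If $X$ is the image of a $k$-piece, then $\pi_kD_j\pi_{k'}X=0$.
Hence $\Phi^+$ is a $k$-test.
For $k'$-pieces $s$ and $s'$, the constant terms of $\Phi^+(\rho(s)\rho(s'))$ and $\Phi^+(\rho(s)^{[2]})$ are
\begin{equation}\label{ends}
\langle\Phi,s\rangle\,[|s'|=j]+\langle\Phi,s'\rangle\,[|s|=j]\qquad\text{and}\qquad\langle\Phi,s\rangle\,[|s|=j],
\end{equation}
where the brackets are truth values.

Case 1: $\chi\ne\tau$.
Replacing $w'$ by an element of $\cK w'$, we may assume that $e=0$ off $k'$ and $e(j)=e(m-j)=1$.
Change $w$ into $w'$ one letter at a time.
By \eqref{product}, a change at $p$ adds $\rho(s)\rho(s')$, where $s$ and $s'$ agree off $k'$ with $w[0,p]$ and $w[p,m]$.
By \eqref{ends},
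$$0=\langle\Phi^+,w\rangle+\langle\Phi^+,w'\rangle=\langle\Phi,w[0,m-j]\rangle+\langle\Phi,w[j,m]\rangle.$$
So $(w[0,m-j],w[j,m])$ is a $k'$-pair.
The sum of its type and its difference at $x$ is $\tau(x+j)$, which equals $\tau(x)$ by Lemma \ref{rainbow}(c).

Case 2: $\chi=\tau$.
Let $\hat w$ be the symmetric (if $c=0$) or antisymmetric (if $c=1$) word that agrees with $w$ at all positions $x\le m/2$.
It agrees with $w$ off $k'$.
If $c=1$ and $m$ is even, then $k'\mid m/2$, because $\tau_w(m/2)=0$.
Change $\hat w$ into $w$ as in Case 1.
If $j\ne m/2$, then exactly one of the letters at $j$ and $m-j$ changes.
If $j=m/2$, then $c=1$, and the term $\rho(\hat w[0,j])^{[2]}$ of Lemma \ref{symmetric} contributes instead.
Also $w[j,m]$ agrees off $k'$ with an element of $\cK(w[0,m-j])$.
Thus \eqref{ends} shows that $\langle\Phi^+,w\rangle+\langle\Phi,w[0,m-j]\rangle$ depends only on $\Phi$, $j$, $m$ and $c$.
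The same holds for $w'$.
So $(w[0,m-j],w'[0,m-j])$ is a $k'$-pair, and its difference is $e$.
\end{proof}

\begin{Lem}\label{second}
Let $d\mid k$ with $1<d<k$.
Suppose that the forms of $(u,v)$ are constant off $d$ and that $\Delta_d$ is $k$-periodic off $d$.
Let $(w,w')$ be a $k$-pair of size $m$ with constant colour $\kappa_0$ off $d$.
If $k\nmid j$ and the colours $\kappa_0,\kappa(d),\kappa(j)$ are distinct, then $\Delta_d$ has the period $j$ off $d$ on $0<x<m-d$.
\end{Lem}
\begin{proof}
We may assume $\kappa_0=(c,0)$.
Put $j_1=d$, $j_2=j$ and $J=j_1+j_2$.
Fix $x<m-J$ with $d\nmid x$, and put $y=m-J-x$ and $\beta(p)=w(x+p)$.
Then $w(y+p)=\beta(J-p)+c$ for $p=0,j_1,j_2,J$.
We have to show that $Z=\beta(0)+\beta(j_1)+\beta(j_2)+\beta(J)$ vanishes.
Let $P=w(x)+w(y)=\beta(0)+\beta(J)+c$ and
$$\Psi=D_{j_1}D_{j_2}(D_xD_y+PD_{x+y}).$$

We first compute $\Psi(\rho(w)+\rho(w'))$, sorting the orderings by the places of $j_1$ and $j_2$.
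If both come before $x$ and $y$, or both after, then the two summands of $\Psi$ cancel.
If one comes before and one after, we get $Z\bigl(w(j_1)w(m-j_2)+w(j_2)w(m-j_1)\bigr)$.
Passing from $w$ to $w'$ changes this by $Z(e(j_1)\tau(j_2)+e(j_2)\tau(j_1))$.
If $j_2$ lies between $x$ and $y$ and $j_1$ does not, we get
\begin{multline*}
w(j_1)\bigl(\beta(j_1)\beta(J)+(\beta(0)+c)(\beta(j_2)+c)\bigr)\\
+w(m-j_1)\bigl(\beta(0)\beta(j_2)+(\beta(j_1)+c)(\beta(J)+c)\bigr),
\end{multline*}
which changes by $cZe(j_1)$.
The same holds with $j_1$ and $j_2$ interchanged.
If both lie between $x$ and $y$, nothing changes.
Hence
$$\Psi(\rho(w)+\rho(w'))=Z\bigl(e(j_1)(\tau(j_2)+c)+e(j_2)(\tau(j_1)+c)\bigr)=Z,$$
by the assumption on the colours.

It remains to show that the left-hand side is $0$.
If $k\nmid J$, this is clear, since $(j_1,j_2,x,y)$ and $(j_1,j_2,x+y)$ are primitive.
Let $k\mid J$.
We claim that there are $g_i\in\pi_k(E)$ of degree $i=0,k,2k,\ldots$, with $g_0=P$, such that
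$$\Theta=D_xD_y+\sum_ig_iD_{x+y+i}$$
satisfies $\pi_k\Theta\rho(s)=0$ for all $k$-pieces $s$.

Off $d$, every $k$-piece agrees with a segment of $u$ or $\bar u$ whose ends are multiples of $k$.
By the assumptions, $\varphi(z)=u(z)+u(z+k)$ depends only on $\pm z$ modulo $d$.
So a segment of this kind of size $l$ has the type $c'=\tau_u(1)+\varphi(x)(n-l)/k$ at all positions congruent to $\pm x$ modulo $d$.
A term of $\pi_kD_xD_y\rho(s)$ has one part $x$, one part $y$, and otherwise only parts divisible by $k$.
Merge $x$, $y$ and the parts between them into a single part, covering an interval $[p,p+x+y+i]$.
Let $0=i_0<\cdots<i_r=i$ be the partial sums of the parts between $x$ and $y$.
Take each such filling of the interval together with its reverse.
The letters inside the interval then contribute
$$\prod_h s(p+x+i_h)+\prod_h\bigl(s(p+x+i_h)+c'\bigr).$$
Here $s(p+x+i_h)=s(p+x)+\varphi(x)i_h/k$, and the displayed sum does not depend on $s(p+x)$.
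So it is independent of $s$ and $p$.
Summing over the fillings defines $g_i$ and proves the claim.

Apply $\pi_kD_{j_1}D_{j_2}\Theta$ to $XY$ or $X^{[2]}$, where $X$ and $Y$ are images of $k$-pieces.
The only split terms that survive $\pi_k$ have a factor $\pi_k\Theta X$ or $\pi_k\Theta Y$, and these vanish.
So this map is a $k$-test.
Its constant term on elements of degree $m$ is $\Psi$.
\end{proof}

\begin{Lem}\label{twocolours}
Let a $k$-pair of size $m$ have a form $\psi$ that is $k$-periodic off $k$.
Let $H$ be a subgroup of $\ZZ$ properly containing $k\ZZ$.
Suppose that each of the two level sets of $\psi$ in $H\setminus k\ZZ$ generates $H/k\ZZ$.
Then there is a subgroup $H'$ with $k\ZZ\subseteq H'\subsetneq H$ such that $\kappa$ takes exactly two values on $H\setminus H'$, and $\psi$ distinguishes them.
\end{Lem}
\begin{proof}
Join two elements of $H/k\ZZ$ if $\psi$ is $1$ at their difference.
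Theorem \ref{gallai}(a) applies to this graph.
By translation invariance its maximal proper modules are the cosets of a subgroup $H'/k\ZZ$.
Choose a set $V\subseteq H/m\ZZ$ of representatives of $H/H'$, and colour each edge of $V$ by the colour of the difference of its ends.
By Lemma \ref{rainbow}(b), Theorem \ref{gallai}(b) applies.
Its parts are proper modules of the quotient graph, hence single vertices.
So exactly two colours occur on $V$, one for each value of $\psi$.
Since $|V|\ge4$, both still occur after deleting any vertex.
Changing one representative at a time, we see that the two colours do not depend on $V$.
\end{proof}

\begin{Prop}\label{structure}
There is a divisor $k>1$ of $n$ with the following properties.
\begin{enumerate}
\item[(a)] The word $u$ is $k$-alternating, and $u+v$ is $k$-periodic off $k$.
\item[(b)] One of the forms of $(u,v)$ is constant off $k$.
\item[(c)] The blocks of $u$ and $v$ all lie in one set $\cK\delta$, or they all have the same constant type.
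\end{enumerate}
\end{Prop}
\begin{proof}
If $(u,v)$ has a constant form, take $k=n$.
So assume that it has none.

Note that it suffices to find $k$ such that $u$ is $k$-alternating and all forms of $(u,v)$ are constant off $k$.
For then $B_1\in\cK B_0$ if $n/k$ is even, and $B_0$ and $B_1$ have the same constant type if $n/k$ is odd.

A \textbf{stage} consists of a divisor $k>1$ of $n$, a set $\cF$ of $k$-pairs and a function $\psi$, subject to three conditions.
\begin{enumerate}
\item[(S1)] The function $\psi$ is $k$-periodic and nonconstant off $k$, and each pair in $\cF$ has a form equal to $\psi$ up to a constant.
\item[(S2)] If $\ell>1$ divides $k$ and the types of all pairs in $\cF$ are $\ell$-periodic off $\ell$, then $\Delta_\ell$ is $k$-periodic off $\ell$.
\item[(S3)] Either the stage is \textbf{initial}, that is, $k=n$ and $\cF=\{(u,v)\}$; or all pairs in $\cF$ have size at least $2k$. In the second case, either $(u,v)$ lies in $\cF$ and has a form that is constant off $k$, or all forms of $(u,v)$ are constant off $k$.
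\end{enumerate}
We start with an initial stage, where $\psi$ is any form of $(u,v)$.
Suppose that some pair $\sigma\in\cF$, of size $m$, has no form that is constant off $k$.
We will either finish the proof or construct a stage with smaller $k$.

We use the following consequence of Lemma \ref{FW}.
\begin{enumerate}
\item[($*$)] Let $J$ be a set of multiples of $\ell$ between $0$ and $m$, closed under $j\mapsto m-j$. Suppose that $\Delta_\ell$ is $k$-periodic off $\ell$, and that on $0<x<m-\ell$ it has the period $j$ for all $j\in J$. Then $\Delta_\ell$ is $\gcd(k,J)$-periodic off $\ell$. If the stage is not initial, only the periods $j\le m/2$ are needed.
\end{enumerate}
Indeed, in the initial stage we first combine $j$ with $n-j$, which gives periods at most $n/2$.
Otherwise we combine each $j\le m/2$ with $k\le m/2$, and the interval contains a full period of length $k$.

\emph{Peeling.}
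Suppose that a form $\chi$ of $\sigma$ has the constant value $c$ off some proper divisor of $k$ greater than $1$.
Let $J$ be the set of $j$ with $k\nmid j$ and $\chi(j)\ne c$, and let $k'=\gcd(k,J)$.
To \textbf{peel along} $\chi$ means to form the $k'$-pairs of Lemma \ref{peel} for all $j\in J$ with $j\le m/2$, or, in the initial stage, with $j\le n-2k'$.
They have size at least $2k'$.
In the initial stage we have $n\ge3k'$.
For if $n=2k'$, then $u$ is antisymmetric, directly if $\chi=\tau$ and by Lemma \ref{middle}(a) otherwise.
So in that stage we use either $j=k'$ or all of $J$.

Let $\tau_l$ be the type of $u[0,l]$.
Then
\begin{equation}\label{shift}
u(x)+u(x+j)=\tau_{m-j}(x)+\tau_m(x+j).
\end{equation}
If both types are $\ell$-periodic off $\ell$, then $\Delta_\ell$ has the period $j$ on $0<x<m-\ell$.
Hence by ($*$), condition (S2) holds for $k'$ once the new pairs are added to $\cF$.
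If $\chi$ is not the form corresponding to $\psi$, and $\psi$ is nonconstant off $k'$, then (S1) holds by Lemmas \ref{rainbow}(c) and \ref{peel}, and we have a new stage.

Case 1: both level sets of $\psi$ generate $\ZZ/k\ZZ$.
By Lemma \ref{twocolours} with $H=\ZZ$, another form $\chi$ of $\sigma$ is constant outside $H'$, while $\psi$ is not.
We peel along $\chi$.

Case 2: a level set $M$ of $\psi$ generates, together with $k\ZZ$, a subgroup $d\ZZ$ with $1<d<k$.
As $M$ is $k$-periodic and closed under negation, it generates $d\ZZ$ by itself.
By Lemma \ref{rainbow}(c), the colours of all pairs in $\cF$ are $d$-periodic off $d$.
By (S2), $\Delta_d$ is $k$-periodic off $d$.
If the stage is not initial, then (S1) and (S3) show that all forms of $(u,v)$ are constant off $d$.

Case 2.1: some form $\psi'$ of $\sigma$ is nonconstant off $d$.
We peel along $\psi$, so that $k'=d$.
The new stage consists of $d$, the set formed by $\sigma$ and the new pairs, and $\psi'$.
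Conditions (S1) and (S3) are clear, and so is (S2) if the old stage is initial.
Otherwise let $\ell$ be as in (S2).
By \eqref{shift} and Lemma \ref{FW}, applied to the elements of $M$ below $k$, the function $\Delta_\ell$ has the period $d$ on $0<x<m-\ell$.
Equivalently, $\Delta_d$ has the period $\ell$ off $\ell$ on $0<x<m-d$.
Since $\Delta_d$ is $k$-periodic off $d$ and $m\ge 2k$, this holds on its whole domain.
So $\Delta_\ell$ is $d$-periodic off $\ell$.

Case 2.2: $\sigma$ has a constant colour $\kappa_0$ off $d$.
For a form $\chi$ of $\sigma$, let $N_\chi\subseteq d\ZZ$ be generated by $k\ZZ$ and the positions where $\chi$ differs from its value off $d$.
Then $N_\psi=d\ZZ$.
If some $N_\chi$ is smaller than $d\ZZ$, then $\psi$ is nonconstant outside $N_\chi$, and we peel along $\chi$.

So let $N_\chi=d\ZZ$ for all three forms.
We claim that $\kappa(d)\ne\kappa_0$.
Otherwise $d\notin M$, so Lemma \ref{twocolours} applies with $H=d\ZZ$, and $\kappa_0=\kappa(d)$ is one of the two colours on $H\setminus H'$.
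The form that takes the same value on these two colours would have $N_\chi\subseteq H'$.

Now let $\chi$ be the form that takes the same value on $\kappa_0$ and $\kappa(d)$.
Lemma \ref{second} applies to every position $j$ used in the definition of $N_\chi$.
By ($*$), $\Delta_d$ is $d$-periodic off $d$.
All forms of $(u,v)$ are constant off $d$, so the proposition holds with $d$ in place of $k$.

\emph{The last stage.}
We may now assume that we have reached a stage in which every pair in $\cF$ has a form that is constant off $k$.
Then all forms of these pairs lie in $W=\{0,1,\psi,\psi+1\}$.
By (S2), $u$ is $k$-alternating.
We are done if all forms of $(u,v)$ are constant off $k$.

Otherwise no pair has been discarded, so $(u,v)\in\cF$, and (a) and (b) hold.
The sizes of the pairs in $\cF$ have greatest common divisor $k$, so one of them is an odd multiple of $k$.
Another is an even multiple: in the first peeling, one of $n$, $j$, $n-j$ is an even multiple of $k'$ and occurs as a size.
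The types of these two prefixes show that $B_0+B_0^\circ$ and $B_0+B_1^\circ$ lie in $W$.
The functions in $W$ are symmetric, so all blocks of $u$ and $v$ lie in $B_0+W$ and have the same type.
If this type is nonconstant, then $B_0+W=\cK B_0$.
This proves (c).
\end{proof}

\section{Symmetric ribbons}

\begin{Lem}\label{palindrome}
Let $r_u=r_v$, and let $k>1$ divide $n=|u|$.
Suppose that $\tau_u=0$ off $k$, and that $e=u+v$ is $k$-periodic and nonconstant off $k$.
Let $J=\{x: k\nmid x,\ e(x)\ne e(1)\}$ and $d=\gcd(k,J)$.
Then $d>1$, the number $n/d$ is odd, and $\Delta_d=1$ off $d$.
In particular, $u$ is $d$-dihedral and $e$ is constant off $d$.
\end{Lem}
\begin{proof}
Complementing $v$, we may assume $e(1)=0$.
We have $R_v=\pm R_u$, with the plus sign if $n$ is odd, because $e$ is symmetric.
In Lemma \ref{mod4}, reversal pairs the arrangements counted by $A_a$.
The only fixed one has the two halves as its outer groups and all other entries in the middle group; this uses that the other entries are distinguishable.
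Hence
\begin{equation}\label{half}
A_a\equiv u(a/2)\pmod2\quad\text{if all cuts that occur have type }0.
\end{equation}

\emph{Step 1: $d>1$ if $n$ is even.}
For odd $a$ with $k\nmid a$ we have $[a,n-a]_u=1-2u(a)$.
Taking $a=1$ gives $R_v=R_u$, and then $e(a)=0$ for all these $a$.
If $k$ were odd, periodicity would give $e=0$ off $k$.
So $k$ and $d$ are even.

\emph{Step 2: $d>1$ if $n$ is odd.}
For even $a$ with $k\nmid a$ we have $[a,n-a]_u\equiv1-2u(a)+2u(a/2)\pmod 4$.
Hence $e(2x)=e(x)$ for all nonzero $x$ modulo $k$.

Put $o(x)=u(x)+x\in\FF_2$, so that $o(n-x)\ne o(x)$ off $k$.
Let $a+b+c=n$, with no summand divisible by $k$.
We claim that
\begin{equation}\label{orient}
e(a)=e(b)\ne e(c)\quad\Longrightarrow\quad o(a)\ne o(b).
\end{equation}
If two summands are congruent modulo $k$, then $e$ is constant on the triple.
Otherwise no cut in Lemma \ref{mod4} is divisible by $k$, and by \eqref{half},
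$$[a,b,c]_u\equiv1+2\Bigl(u(a)u(b)+u(a)u(c)+u(b)u(c)+\sum_xu(x)+\sum_{x\text{ even}}u(x/2)\Bigr)\pmod4,$$
with $x$ running over $a,b,c$.
Compare this with the same formula for $v$ and use $e(x/2)=e(x)$.
Under the hypothesis of \eqref{orient} we get $u(a)+u(b)\equiv1+a+b$, as claimed.

Let $m>1$ be the least element of $J$.
Suppose that $J$ has an element below $k$ that is not divisible by $m$, and let $z$ be the least one.
We apply \eqref{orient} three times, to positions that are less than $z$ and not divisible by $m$.
The triple $(y-m,n-y,m)$ gives $o(y)=o(y-m)$, so $o$ defines a function on the nonzero residues modulo $m$.
The triple $(x,m-x,n-m)$ gives $o(x)\ne o(-x)$.
The triple $(x,z-x,n-z)$ gives $o(x)\ne o(z-x)$ for $x\not\equiv0,z$.
So $o(x)=o(x-z)$ for these $x$, and hence $o(z)=o(2z)=\cdots=o(-z)$, a contradiction.
Thus $m$ divides all elements of $J$ below $k$.
Since $k-m\in J$, we get $d=m>1$.

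\emph{Step 3.}
Let $j\in J$ and $x+y=n-j$ with $d\nmid x$.
We compare $[j,x,y]_u$ and $[j,x,y]_v$.
The terms $A$ differ by $\pm2(u(x)+u(y)-1)$.
The terms $A_x$ and $A_y$, if present, agree modulo $2$ by \eqref{half}.

Let $j$ be even.
The only cuts in $A_j$ that may have type $1$ are $j/2+x$ and $j/2+y$, and only if they are divisible by $d$.
In that case an arrangement has at most one of these two cuts, and if it has one, then none of its other cuts is divisible by $d$.
Together with its reverse it contributes $\tau_u(j/2+x)$ times letters on which $u$ and $v$ agree.
So the terms $A_j$ differ by $e(j/2)$ modulo $2$.

As $u(y)=u(x+j)$, the function $u(x)+u(x+j)$ is therefore constant off $d$.
It equals $1$ unless $j$ is even and $e(j/2)=1$; in particular it equals $1$ if $j/d$ is odd.
The set $J$ is symmetric and has greatest common divisor $d$.
By Lemma \ref{FW}, $\Delta_d$ is $d$-periodic off $d$, and choosing $j\in J$ with $j/d$ odd gives $\Delta_d=1$.

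If $n/d$ were even, then $d$ would be even by Step 1, and $\tau_u(d/2)=1$.
So $n/d$ is odd.
The blocks of size $d$ are then symmetric, and their complements are their transposes.
\end{proof}

\begin{Ex}
The words $u=00011000$ and $v=00111100$ satisfy the hypotheses with $k=9$.
Here $d=3$, and $u=00\bullet00$ and $v=11\bullet00$.
\end{Ex}

\begin{Co}\label{threeblocks}
Let $B,C,B',C'$ be symmetric words of size $k$ such that $B+B'=C+C'$ is nonconstant.
Suppose that $r_{BaCaB}=r_{B'aC'aB'}$ for both letters $a$.
Then there is a divisor $d>1$ of $k$ such that $BaCaB$ is $d$-dihedral and $B+B'$ is constant off $d$.
\end{Co}
\begin{proof}
Apply Lemma \ref{palindrome} with $3k$ in place of $k$.
The resulting $d\le k$ does not depend on $a$.
If $d\nmid k$, then $\Delta_d(k)=1$ for both values of $a$, which is impossible.
\end{proof}

\section{Equal ribbon Schur $Q$-functions}

In the next two lemmas $u$ and $v$ are $k$-alternating words that agree off $k$, and $r_u=r_v$.
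By Lemma \ref{F}, $F_u-\eta F_v=0$ for a sign $\eta$.
By \eqref{blocks}, the left-hand side arises from a polynomial $G$ in indeterminates $X^a_j$ by substituting $T^a_j$.
We identify $X^0_j$ with $X^1_j$ whenever the two words defining $T^0_j$ and $T^1_j$ are equal or are rotations of each other, and then drop the superscript.
These identifications are also valid for $F^\Lambda$.
Hence \emph{if $G=0$, then $s_u=s_v$.}

\begin{Lem}\label{rotated}
If $B_1=B_0\ne B_0^t$, or if $B_1=B_0^\circ$ and $B_0$ has nonconstant type, then $s_u=s_v$.
\end{Lem}
\begin{proof}
In the first case $T_2\neq0$ by Lemma \ref{middle}.
So all $T_j$ are algebraically independent by Lemma \ref{window}, and $G=0$.

In the second case the superscript is dropped for odd $j$.
Both $T^0_2$ and $T^1_2$ contain $t_1t_{2k-1}$ with coefficient $\pm2$.
Choose the sign $\zeta$ so that $P=T^1_2-\zeta T^0_2$ does not involve $t_{2k-1}$.
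If $P\ne0$, then $T_1$, $P$ and $T_2^0$ are algebraically independent, and $G=0$ by Lemma \ref{window}.

If $P=0$, then for both letters $a$ the symmetric words $B_0aB_0^\circ$ and $B_0^\circ a'B_0$ have the same $Q$-function, where $(-1)^{a+a'}=\zeta$.
Their difference is nonconstant and independent of $a$.
Lemma \ref{palindrome} gives a divisor $d$ of $2k$ with $2k/d$ odd and greater than $1$, and with $\Delta_d(k)=1$ for both $a$.
This is impossible.
\end{proof}

\begin{Lem}\label{twosymmetric}
Let $B_0$ and $B_1$ be symmetric, and let $\varphi=B_0+B_1$ be nonconstant.
Then $s_u=s_v$, or $u$ is $d$-dihedral for a divisor $d>1$ of $k$.
\end{Lem}
\begin{proof}
Here $k\ge4$, the superscript is dropped for even $j$, and $T_2\ne0$ by Lemma \ref{middle}.
Assume that $u$ is not $d$-dihedral for any divisor $d>1$ of $k$.
We will show that the $T^a_j$ with $j\ge3$ are algebraically independent over $\QQ(T^0_1,T^1_1,T_2)$.

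This implies $G=0$, as follows.
In all monomials of $G$, the number of factors $X^0_j$ with $j$ odd exceeds the number of factors $X^1_j$ with $j$ odd by the same amount.
So the coefficient of a monomial in the variables with $j\ge3$ is a power of $X^0_1$ or $X_1^1$ times a polynomial in $X^0_1X^1_1$ and $X_2$.
But $T^0_1T^1_1$ and $T_2$ are algebraically independent by Lemma \ref{window}(b).

Case 1: $T^1_1=\zeta T^0_1$ for a sign $\zeta$.
Then $r_{B_0}=r_{B_1}$, so Lemma \ref{palindrome} applies to $B_0$ and $B_1$.
If $\varphi(1)=1$, it shows that $u$ is $d$-dihedral.
Hence $\varphi(1)=0$.

The sequence $P_j=T^1_j-\zeta T^0_j$, with $j$ odd, is coherent.
As $P_1=0$, the polynomial $P_3$ involves no $t_i$ with $i>2k$.
If $P_3=0$, then \eqref{blocks} gives $F_{B_1aB_0aB_1}=\zeta F_{B_0aB_1aB_0}$ for both $a$, and $u$ is $d$-dihedral by Corollary \ref{threeblocks}.
Hence $P_3\ne0$.

By Lemma \ref{window}(a) it suffices to show that $T^0_1,T_2,P_3$ are algebraically independent.
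Both $T_2$ and $P_3$ have degree at most $1$ in $t_{2k-1}$, and $T_2$ contains $\pm2t_1t_{2k-1}$.
So $P_3=fT_2+g$, where $f$ and $g$ are homogeneous rational functions not involving $t_{2k-1}$.
A dependence would make $f$ and $g$ algebraic over $\QQ(T^0_1)$.
By homogeneity, $P_3=c_1T^0_1T_2+c_0(T^0_1)^3$ with constants $c_0,c_1$.
Now put $t_1=1$ and $t_5=t_7=\cdots=0$, and calculate modulo $t_3^2$.
One part of size $3$ cannot skip two letters $*$, so $P_3\equiv0$.
Since $T_2\equiv\pm2t_3$ and $T_1^0$ is a unit, we get $c_0=c_1=0$, a contradiction.

Case 2: $T^1_1\ne\pm T^0_1$.
Then $T^0_1$ and $T^1_1$ are algebraically independent.
If $T_2$ involves some $t_i$ with $i>k$, we are done by Lemma \ref{window}(a).

So let $T_2\in L=\QQ(t_i: i\le k)$.
For $w=B_00B_1$ we then have $\partial_yr_w=0$ for all odd $y>k$.
By \eqref{small}, $\varphi(x)=\tau_w(x)=1$ for all odd $x<k$.
As $\varphi$ is symmetric and nonconstant, $k$ is even and $\varphi(a)=\varphi(k-a)=0$ for some even $a$.
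For any word $z$, if $\tau_z(b)=0$ and $\tau_z(x)=\tau_z(y)=1$, then \eqref{small} gives
\begin{equation}\label{triple}
[b,x,y]_z\equiv z(x)+z(x+b)\pmod 2.
\end{equation}
Applied to $w$ and the triple $(k-a,1,k+a-1)$, this shows that $B_0(1)=B_0(k-a+1)=B_0(a-1)$.
Now apply it to $w'=B_00B_10B_00B_1$ and the triple $(a,x,y)=(a,2k-1,2k+1-a)$.
We get $[a,x,y]_{w'}\equiv B_1(k-1)+B_0(a-1)\equiv1$, so $\partial_x\partial_yF_{w'}\ne0$.

By coherence, $T^0_3,T^1_3,T_4$ involve no $t_i$ with $i>3k$.
By Lemma \ref{window}(a) with $b=k$, it suffices to show that their gradients with respect to the $t_i$ with $i>k$ are linearly independent.
For $i>2k$ the entries of these gradients are the partial derivatives of $T^0_1,T^1_1,T_2$.
They lie in $L$, and the first two gradients are already independent there.
So a dependence would have coefficients in $L$ and would give $T_4\in L+LT^0_3+LT^1_3$.
By \eqref{blocks}, $F_{w'}$ would lie in the same space.
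But $\partial_x\partial_y$ kills this space, since $x,y>k$ and $x+y>3k$.
\end{proof}

\begin{Ex}
The last part of the proof is needed.
For $B_0=000$ and $B_1=101$ we have $T^0_1=t_1^4+2t_1t_3$, $T^1_1=t_1^4-2t_1t_3$ and $T_2=-2t_1^2t_3^2$, and these are algebraically dependent.
\end{Ex}

\begin{Lem}\label{evendihedral}
Let $u=\gamma\bullet\delta$ and $v=\gamma'\bullet\delta'$ satisfy $r_u=r_v$.
Suppose that $\gamma$ has even size and is not antisymmetric, that $\delta$ and $\delta'$ are symmetric of size $k$, and that $\delta+\delta'$ is nonconstant.
Then for some divisor $d>1$ of $k$, the word $u$ is $d$-dihedral and $u+v$ is constant off $d$.
\end{Lem}
\begin{proof}
For odd $j$, let $T_j$ and $T'_j$ be the polynomials $T_j^0$ of $u$ and $v$.
By the proof of Proposition \ref{compose}(b), $F_u$ is a polynomial in the $T_j$ with the same monomials as $F_\gamma$, and $F_v$ is a polynomial in the $T'_j$.
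By Lemma \ref{middle}(b), $F_u$ involves some $T_j$ with $j\ge3$.

If $T_1$ and $T'_1$ were algebraically independent, then all $T_j$ and $T'_j$ would be, contradicting $F_u=\pm F_v$.
So $T'_1=\zeta T_1$ for a sign $\zeta$, and $P=T'_3-\zeta T_3$ involves no $t_i$ with $i>2k$.
If $P\ne0$, then by Lemma \ref{window}, $T_1$ and all $T_j$ and $T'_j$ with $j\ge3$ are algebraically independent, which is again a contradiction.
So $P=0$.
By \eqref{blocks}, the words $\delta a\bar\delta a\delta$ and $\delta'a\bar\delta'a\delta'$ have the same $Q$-function for both $a$.
Now apply Corollary \ref{threeblocks}.
\end{proof}

We can now collect the cases.

\begin{Prop}\label{necessary}
If $r_u=r_v$, then one of the following holds:
\begin{enumerate}
\item[(1)] $s_u=s_{v'}$ for some $v'\in\cK v$;
\item[(2)] $u=\gamma\star\delta$ and $\gamma'\star\delta\in\cK v$, where $s_\gamma=s_{\gamma'}$;
\item[(3)] $u=\gamma\bullet\delta$ and $v=\gamma'\bullet\delta'$, where $|\delta|>1$, $\delta'\in\cK\delta$ and $r_\gamma=r_{\gamma'}$;
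\item[(4)] $u=\gamma\bullet\delta$ and $v=\gamma'\bullet\delta'$, where $|\gamma|=|\gamma'|=2$ and $r_\delta=r_{\delta'}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $n=|u|>1$.
If $u$ is antisymmetric of even size, then so is $v$, and (4) holds by Proposition \ref{compose}(c).
Otherwise let $k$ be as in Proposition \ref{structure}.

We may replace $v$ by any element of $\cK v$.
For (3) this is because a rotation or complement of $\gamma'\bullet\delta'$ is again $|\delta'|$-dihedral with its first block in $\cK\delta'$, and because the condition $r_\gamma=r_{\gamma'}$ is automatic by Proposition \ref{compose}(b).
In particular, (3) holds whenever $u$ is $d$-dihedral and $u+v$ is constant off $d$ for some $d>1$.
This last condition is unchanged by twisting.

Case 1: $u+v$ or $\tau_u+u+v$ is constant off $k$.
We may assume that $u$ and $v$ agree off $k$, and that $k<n$.
If $B_1=B_0^t$, then (3) holds.
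If $B_1=\bar B_0\ne B_0^t$, then (2) holds by Proposition \ref{compose}(a).
In the other cases with $B_1\in\cK B_0$, Lemma \ref{rotated} gives (1).

If $B_1\notin\cK B_0$, then both blocks have the same constant type and $B_0+B_1$ is nonconstant.
If they are symmetric, Lemma \ref{twosymmetric} gives (1) or (3).
Otherwise $k$ is odd and the twists of $u$ and $v$ have symmetric blocks.
Then Lemma \ref{twosymmetric}, applied to the twists, gives (2) with $\delta=\square$, or (3).

Case 2: $\tau_u$ is constant off $k$ and $u+v$ is not.
If $\tau_u=0$ off $k$, then Lemma \ref{palindrome} gives (3).
If $n$ is odd, we reduce to this by twisting.

There remains the case that $n$ is even and $\tau_u=1$ off $k$.
Then $k\mid n/2$, and $B_1=B_0^t$ because $u$ is $k$-alternating.
So $u=\gamma\bullet\delta$ and likewise $v=\gamma'\bullet\delta'$, where $|\delta|=k$ and $\gamma$ has even size and is not antisymmetric.
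If $\delta'\in\cK\delta$, then (3) holds.
Otherwise $\delta$ and $\delta'$ have the same constant type.
After twisting if necessary, they are symmetric, and Lemma \ref{evendihedral} gives (3).
\end{proof}

\begin{Th}\label{main}
Two ribbons $u$ and $v$ satisfy $r_u=r_v$ if and only if
\begin{align*}
u&=\alpha_1\bullet\cdots\bullet\alpha_j\bullet w\bullet\varepsilon_1\bullet\cdots\bullet\varepsilon_l,\\
v&=\beta_1\bullet\cdots\bullet\beta_j\bullet w'\bullet\eta_1\bullet\cdots\bullet\eta_l
\end{align*}
for some $j,l\ge0$, where $|\alpha_i|=|\beta_i|=2$ and $\eta_i\in\cK\varepsilon_i$ for all $i$, and where one of the following holds:
\begin{enumerate}
\item[(i)] $w=\gamma_1\circ\cdots\circ\gamma_m$ and $w'\in\cK(\gamma'_1\circ\cdots\circ\gamma'_m)$;
\item[(ii)] $w=(\gamma_1\circ\cdots\circ\gamma_m)\star\delta$ and $w'\in\cK\bigl((\gamma'_1\circ\cdots\circ\gamma'_m)\star\delta\bigr)$.
\end{enumerate}
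Here $\gamma'_i\in\{\gamma_i,\gamma_i^\circ\}$ for all $i$, and factors equal to $\square$ are allowed.
\end{Th}
\begin{proof}
By \cite[Theorem 4.1]{BTW}, we have $s_\gamma=s_{\gamma'}$ if and only if $\gamma=\gamma_1\circ\cdots\circ\gamma_m$ and $\gamma'=\gamma'_1\circ\cdots\circ\gamma'_m$ with $\gamma'_i\in\{\gamma_i,\gamma_i^\circ\}$.
So the conditions are sufficient by Proposition \ref{compose} and the associativity of $\bullet$.

For necessity we use Proposition \ref{necessary} and induction on the size.
Its cases (1) and (2) are (i) and (ii) with $j=l=0$.
In case (3) we append $\delta$ and $\delta'$ to the factorizations of $\gamma$ and $\gamma'$.
In case (4) we put $\gamma$ and $\gamma'$ in front of the factorizations of $\delta$ and $\delta'$.
\end{proof}

\begin{Rem}
Alternative (i) gives the equalities predicted in \cite{BW}, up to transposition and rotation of the middle factor.
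Example \ref{twelve} shows that (ii) cannot be omitted.
\end{Rem}

\end{document}
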